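\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,tikz-cd}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\mc}{\mathscr}
\newcommand{\oh}{\mathscr{O}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\Gs}{\tilde{G}^s}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\gr}{gr}

\title{Equivariant sheaves on two-orbit varieties via lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth variety on which an affine algebraic group acts with two orbits, the smaller one a divisor. When $X$ is fastened, Mason-Brown and Tao identified the torsion-free equivariant quasicoherent sheaves on $X$ with certain filtered representations of the generic stabilizer. We give a short, elementary proof of their theorem in its full generality. The method is to fix the sheaf on the open orbit and to list its extensions as submodules of a module of Laurent polynomials.
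\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}\label{ss:summary}

Throughout, $k$ is an algebraically closed field of characteristic zero, and $G$ is an affine algebraic group acting on a $k$-variety $X$. The hypotheses are these:
\begin{itemize}
\item $X$ is smooth, and it is the union of an open orbit $U$ and a closed orbit $Z$ of codimension one.
\item $X$ has a \emph{fastening datum}: a line $\ell$ transverse to $Z$, together with a cocharacter $\gamma$ of $G$ which scales $\ell$ with some weight $n>0$.
\end{itemize}
Mason-Brown and Tao \cite[Theorem 3.7.2]{MT} showed that a torsion-free $G$-equivariant quasicoherent sheaf on $X$ then amounts to a filtered comodule over a filtered Hopf algebra, subject to one condition on the associated graded. We reprove this as Theorem~\ref{thm-main}. As in their paper, $n$ is arbitrary, $G$ need not be connected or reductive, and the sheaves need not be coherent.

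The proof uses basic facts about flat and affine morphisms, and the description of equivariant sheaves on a homogeneous space. No result of \cite{MT} is assumed.

\subsection{The idea of a lattice}

The argument of \cite[\S\S3.2--3.6]{MT} passes through a chain of categories of sheaves on stacks. The punctured line bundle of $Z$ is compared with the deformation to the normal cone and presented as a quotient of $G\times\BA^1$. This produces a classifying stack with an inexplicit $\gm$-action. One pulls back along a ramified cover of degree $n$, identifies the new action with an explicit one, and then determines which sheaves descend along the cover.

We work with subobjects of one fixed object instead. A torsion-free extension of a sheaf $\mc V$ along $j:U\hookrightarrow X$ is a subsheaf of $j_*\mc V$, which we call a \emph{lattice}. Now $j_*\mc V$ is already equivariant. So equivariance of a subsheaf is merely a property, and there are no actions to construct or compare and no cocycle conditions to check. There are three steps:
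\begin{itemize}
\item Equivariant subsheaves correspond to those submodules on $\ell$ which are preserved by the group elements moving one point of $\ell$ to another (Lemma~\ref{lem-restrict}).
\item After two $n$-th roots are extracted, such an element is a product $\gamma(t)g$, where $g$ belongs to a stabilizer group scheme (Lemma~\ref{lem-factor}).
\item Being preserved by $\gamma(t)$ means coming from a filtration, and being preserved by $g$ means that the coaction is filtered (Lemma~\ref{lem-filt}).
\end{itemize}
The condition on the associated graded is a descent criterion in \cite{MT}. Here it is read off from the eigenspaces of the finite cyclic group $\gamma(\mu_n)$.

Several ingredients come from earlier work. Describing an equivariant sheaf by filtrations of its generic fiber is the method of Klyachko \cite{Kl} for toric varieties; see Perling \cite{Pe} for torsion-free sheaves. It was carried to group completions by Kato \cite{Ka} and to spherical varieties by Asok \cite{As}. Apart from \cite{MT}, the closest work is the announcement of Asok and Parson \cite{AP} on `neutralizable' toroidal spherical varieties. They restrict the action groupoid to a slice, split it as a semidirect product, and ask when an action on the open orbit extends. For $n=1$, Lemma~\ref{lem-factor} is their splitting, transposed to our setting. For $n>1$ our factorization exists only on a finite flat cover, but that is enough to test whether a submodule is preserved. Lemma~\ref{lem-restrict} is a form of the usual faithfully flat descent of submodules. The objects defined in~\ref{ss:defs} and~\ref{ss:hopf}, which are needed to state the theorem, are those of \cite{MT}.

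\section{Fastening data}

\subsection{Basic definitions}\label{ss:defs}

Varieties are reduced and separated, but possibly reducible. Points of schemes take values in arbitrary $k$-algebras. We identify a quasicoherent sheaf on an affine scheme with its module of sections.

Let $X=U\cup Z$ be as in~\ref{ss:summary}. A \emph{fastening datum} consists of a cocharacter $\gamma:\gm\to G$ and a locally closed embedding $\ell:\BA^1=\Spec k[h]\to X$. The line must meet $Z$ exactly at $h=0$, it must do so transversely, and
\begin{equation}\label{eq-ell}
\gamma(t)\,\ell(h)=\ell(t^nh)
\end{equation}
must hold for some integer $n\ne0$. Inverting $\gamma$ if necessary, we take $n>0$. Let $H=G^{\ell(1)}$ be the stabilizer of $\ell(1)$. It contains $\gamma(\mu_n)$.

Let $I$ be the total space of the ideal sheaf of $Z$, which is an equivariant line bundle. The inclusion of this ideal in $\oh_X$ gives a $G$-invariant function $\pi:I\to\BA^1$, linear on fibers, which trivializes $I$ over $U$. By transversality, $\ell$ has a unique lift $s:\BA^1\to I$ with $\pi(s(h))=h$, and $s$ is nowhere zero. It satisfies
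\begin{equation}\label{eq-s}
\gamma(t)\,s(h)=t^{-n}s(t^nh).
\end{equation}
Indeed, both sides lie over $\ell(t^nh)$ and have the same image under $\pi$. So they agree for $h\neq0$, and hence everywhere.

\begin{defn}
Let $x$ be an $n$-th root of $h$. Define a group scheme over $\Spec k[x]$ by
\[
\Gs=\{(g,x)\in G\times\BA^1 \mid g\,s(x^n)=s(x^n)\}.
\]
This is $\tau_n^*G^s$ in the notation of \cite{MT}. Its fiber at $x=0$ is the stabilizer $G^{s(0)}$.
\end{defn}

By~\eqref{eq-s}, $\gm$ acts on $\Gs$ via $t\cdot(g,x)=(\gamma(t)g\gamma(t)^{-1},tx)$. On the zero fiber we get a homomorphism
\[
\kappa:\gm\ltimes G^{s(0)}\to G^{\ell(0)},\qquad (t,g)\mapsto\gamma(t)g.
\]
Where $x$ is invertible, fixing $s(x^n)$ is the same as fixing $\ell(x^n)=\gamma(x)\ell(1)$. Hence there is an isomorphism of group schemes
\begin{equation}\label{eq-generic}
H\times(\BA^1\smallsetminus\{0\})\xrightarrow{\ \sim\ }\Gs|_{x\neq0},\qquad(\eta,x)\mapsto(\gamma(x)\eta\gamma(x)^{-1},x),
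\end{equation}
under which $\gm$ acts on $x$ alone.

\subsection{The transporter of the line}

Consider the Cartesian square
\begin{equation}\label{eq-square}
\begin{tikzcd}
R \ar[r,"{(g,b)}"] \ar[d,swap,"a"] & G\times\BA^1 \ar[d,"p"]\\
\BA^1 \ar[r,"\ell"] & X
\end{tikzcd}
\end{equation}
in which
\[
p(g,h)=g^{-1}\ell(h),\qquad R=\{(g,a,b)\in G\times\BA^2\mid g\,\ell(a)=\ell(b)\}.
\]
The line meets both orbits and is transverse to them, so $p$ is surjective with everywhere surjective differential. Thus $p$ is smooth, and $p$ and $a$ are faithfully flat. Both maps are also affine, since $G\times\BA^1$ is affine and $X$ is separated.

\begin{lem}\label{lem-factor}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item The map $\rho:\gm\times\Gs\to R$ given by $(t,g,x)\mapsto(\gamma(t)g,\,x^n,\,t^nx^n)$ is faithfully flat.
\item $\Gs$ is flat over $\Spec k[x]$.
\item $\kappa$ is surjective, with kernel $\{(\zeta^{-1},\gamma(\zeta))\mid\zeta\in\mu_n\}$.
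\end{enumerate}
\end{lem}

\begin{proof}
On $R$, the vectors $g\,s(a)$ and $s(b)$ generate the same line. So $g\,s(a)=u^{-1}s(b)$ for a unique unit $u\in\oh(R)$, and applying $\pi$ gives $b=ua$. Put
\[
R'=\Spec\oh(R)[x,t]/(x^n-a,\ t^n-u).
\]
A point of $R'$ is then a triple $(g',t,x)\in G\times\gm\times\BA^1$ such that
\begin{equation}\label{eq-Rprime}
g'\,s(x^n)=t^{-n}s(t^nx^n).
\end{equation}
By~\eqref{eq-s}, this says that $g'=\gamma(t)g$ with $(g,x)\in\Gs$. Therefore $R'=\gm\times\Gs$, and $\rho$ is the projection $R'\to R$.

Now $\oh(R')=\oh(\Gs)[t^{\pm1}]$ is free of rank $n^2$ over $\oh(R)$, which gives (i). It is also free over the flat $k[x]$-algebra $\oh(R)\otimes_{k[a]}k[x]$, which gives (ii). Finally, the fiber of $R$ at $a=0$ is $G^{\ell(0)}$, and $\rho$ agrees with $\kappa$ on the $k$-points above this fiber. So $\kappa$ is surjective. Since $u=1$ at the identity, the kernel is given by $t^n=1$ and $g=\gamma(t)^{-1}$.
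\end{proof}

\subsection{The filtered Hopf algebra}\label{ss:hopf}

Filtrations are decreasing, indexed by $\BZ$, and exhaustive, but not necessarily separated. We recall the Rees construction. Place $x$ in degree $-1$, let $t\in\gm$ act by $t^m$ in degree $m$, and put
\[
\Rees V=\bigoplus_{m\in\BZ}F^mV\cdot x^{-m}\subset V[x^{\pm1}].
\]
This is an equivalence from filtered vector spaces to flat graded $k[x]$-modules. Indeed, such a module $N$ embeds in $N[x^{-1}]=V[x^{\pm1}]$, where $V$ is the degree zero part of $N[x^{-1}]$. The fiber of $\Rees V$ at $x=0$ is $\gr V$. We also have
\begin{equation}\label{eq-tensor}
\Rees V\otimes_{k[x]}\Rees W=\Rees(V\otimes W),
\end{equation}
where $F^m(V\otimes W)=\sum_iF^iV\otimes F^{m-i}W$. This is because the left side is flat, so it embeds in $(V\otimes W)[x^{\pm1}]$, and its image is the right side.

\begin{defn}
Let $A=\oh(H)$. By Lemma~\ref{lem-factor}(ii) and~\eqref{eq-generic}, $\oh(\Gs)$ is a graded $k[x]$-subalgebra of its localization $A[x^{\pm1}]$. We make $A$ a filtered Hopf algebra by declaring that $\oh(\Gs)=\Rees A$. A \emph{filtered comodule} is a filtered vector space $V$ with a coaction $\alpha:V\to V\otimes A$ which respects the filtrations.
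\end{defn}

By~\eqref{eq-tensor}, such an $\alpha$ is the same thing as a degree-preserving coaction of $\oh(\Gs)$ on $\Rees V$. Setting $x=0$, we obtain an action of $\gm\ltimes G^{s(0)}$ on $\gr V$.

\section{Equivariant sheaves as lattices}

\subsection{Overview}\label{ss:overview}

We use the standard fact that taking the fiber at $\ell(1)$ is an equivalence from $G$-equivariant quasicoherent sheaves on $U=G/H$ to $A$-comodules, that is, to rational representations of $H$ of any dimension. Write $\mc V$ for the sheaf whose fiber is $(V,\alpha)$. The inclusion $j:U\to X$ is affine, because $Z$ is a Cartier divisor.

\begin{defn}
A \emph{lattice} for $V$ is an equivariant quasicoherent subsheaf $\mc F\subset j_*\mc V$ such that $\mc F|_U=\mc V$.
\end{defn}

The sheaf $\mc V$ is flat, since its pullback to $G$ is free. Hence lattices are torsion-free. Conversely, a torsion-free sheaf $\mc F$ embeds naturally in $j_*j^*\mc F$. So the category $\QCoh^G_{\tf}(X)$ of torsion-free equivariant quasicoherent sheaves has the following description:
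\begin{itemize}
\item An object is an $A$-comodule $V$ together with a lattice $\mc F$.
\item A morphism is a comodule map $V\to V'$ for which $j_*\mc V\to j_*\mc V'$ carries $\mc F$ into $\mc F'$.
\end{itemize}
It remains to list the lattices for a given $V$.

\subsection{Restricting subsheaves to the line}

Let $\mc J$ be an equivariant quasicoherent sheaf on $X$, and let $M$ be a $k[h]$-submodule of $J=\ell^*\mc J$. A point $(g,a,b)$ of $R$ gives an isomorphism $g:a^*J\to b^*J$. We say that the point \emph{preserves} $M$ if it carries the image of $a^*M$ into the image of $b^*M$. Equivalently, the induced map $a^*M\to b^*(J/M)$ is zero. We call $M$ \emph{stable} if all points of $R$ preserve it. Since this is the vanishing of a single map of modules on $R$, it can be tested on any faithfully flat cover of $R$.

\begin{lem}\label{lem-restrict}
The assignment $\mc F\mapsto\ell^*\mc F$ is a bijection from equivariant quasicoherent subsheaves of $\mc J$ to stable submodules of $J$. An equivariant map $\mc J\to\mc J'$ carries $\mc F$ into $\mc F'$ if and only if it carries $\ell^*\mc F$ into $\ell^*\mc F'$.
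\end{lem}

\begin{proof}
Let $G$ act on $G\times\BA^1$ by $g_0\cdot(g,h)=(gg_0^{-1},h)$. Then $p$ is equivariant and the projection $q:G\times\BA^1\to\BA^1$ is invariant. For any equivariant sheaf $\mc E$, acting by $g$ gives a natural equivariant isomorphism
\begin{equation}\label{eq-pq}
p^*\mc E\simeq q^*\ell^*\mc E.
\end{equation}
As $p$ and $q$ are faithfully flat, $\ell^*$ is exact and faithful on equivariant sheaves. Thus $\ell^*\mc F$ is a submodule of $J$, and it is clearly stable. Faithfulness, applied to $\mc F\to\mc J'/\mc F'$, proves the assertion about maps. Applying that assertion to the identity of $\mc J$ proves injectivity.

Given a stable submodule $M$, define the equivariant subsheaf
\begin{equation}\label{eq-inverse}
\mc F=\ker\big(\mc J\to p_*p^*\mc J\simeq p_*q^*J\to p_*q^*(J/M)\big).
\end{equation}
Since $p$ is affine, $p_*$ commutes with arbitrary base change, in particular with~\eqref{eq-square}. By exactness of $\ell^*$ we get
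\[
\ell^*\mc F=\ker\big(J\to a^*J\xrightarrow{\ g\ }b^*J\to b^*(J/M)\big),
\]
where $(g,a,b)$ is the universal point of $R$. This kernel contains $M$ by stability. It is contained in $M$, because restricting to the points $(1,h,h)$ of $R$ turns the displayed map into the projection $J\to J/M$.
\end{proof}

\subsection{Stable submodules and filtrations}\label{ss:filt}

Now take $\mc J=j_*\mc V$. Since $j$ is affine, $J=\Gamma(\BA^1\smallsetminus\{0\},\ell^*\mc V)$. Applying~\eqref{eq-pq} to $\mc J/\mc F$ shows that $\mc F$ is a lattice if and only if $M=\ell^*\mc F$ satisfies $M[h^{-1}]=J$. Call such submodules \emph{full}.

We identify $k[x]\otimes_{k[h]}J$ with $V[x^{\pm1}]$ by letting $f(x)$ stand for the section $\gamma(x)f(x)$ of $\mc V$ along $\ell(x^n)=\gamma(x)\ell(1)$. The elements of $J$ are the sections unchanged by $x\mapsto\zeta x$ for $\zeta\in\mu_n$. Thus
\[
J=\bigoplus_{m\in\BZ}V_m\,x^{-m},\qquad V_m=\{v\in V\mid\gamma(\zeta)v=\zeta^mv\text{ for all }\zeta\in\mu_n\}.
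\]
Note that $V_m$ depends only on $m$ modulo $n$, and that $V=V_0\oplus\dots\oplus V_{n-1}$. For $v\in V$ and $\eta\in H$ we have
\begin{align}
\gamma(t)\cdot\gamma(x)\,v\,x^{-m}&=t^m\,\gamma(tx)\,v\,(tx)^{-m},\label{eq-act1}\\
\gamma(x)\eta\gamma(x)^{-1}\cdot\gamma(x)\,v\,x^{-m}&=\gamma(x)\,(\eta v)\,x^{-m}.\label{eq-act2}
\end{align}
The first formula says that the action of $\gamma$ on $J$ is given by the displayed grading. In view of~\eqref{eq-generic}, the second says that $\Gs$ acts on $V[x^{\pm1}]$ through the coaction $vx^{-m}\mapsto\alpha(v)x^{-m}$.

\begin{lem}\label{lem-filt}
Fix an $A$-comodule $(V,\alpha)$.
\begin{enumerate}[label=(\roman*)]
\item The equation $k[x]\otimes_{k[h]}M=\Rees V$ defines a bijection between full graded submodules $M\subset J$ and filtrations $F$ of $V$ satisfying
\begin{equation}\tag{$*$}\label{star}
\gamma(\zeta)\text{ preserves $F$ and acts on $\gr^mV$ by $\zeta^m$}\qquad(\zeta\in\mu_n,\ m\in\BZ).
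\end{equation}
Its inverse is given by $M=J\cap\Rees V$.
\item A full submodule $M\subset J$ is stable if and only if it is graded and the corresponding filtration makes $V$ a filtered comodule.
\end{enumerate}
\end{lem}

\begin{proof}
(i). A full graded submodule $M=\bigoplus_mM_mx^{-m}$ is a choice of subspaces with $M_{m+n}\subset M_m\subset V_m$ and $\bigcup_iM_{m-in}=V_m$. Since $1,x,\dots,x^{n-1}$ is a basis of $k[x]$ over $k[h]$, the associated filtration is
\begin{equation}\label{eq-F}
F^mV=M_m\oplus M_{m+1}\oplus\dots\oplus M_{m+n-1}.
\end{equation}
Then $\gr^mV=M_m/M_{m+n}$, so~\eqref{star} holds, and $M_m=F^mV\cap V_m$.

Conversely, let $F$ satisfy~\eqref{star}. The subspaces $M_m=F^mV\cap V_m$ define a full graded submodule. For $m\le i<m+n$, the character $\zeta\mapsto\zeta^i$ does not occur in $F^mV/F^iV$, so $F^mV\cap V_i=M_i$. Summing over these $i$ recovers~\eqref{eq-F}.

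(ii). Consider two families of points of $R$:
\[
(\gamma(t),h,t^nh)\ \text{ for }(t,h)\in\gm\times\BA^1,\qquad(g,x^n,x^n)\ \text{ for }(g,x)\in\Gs.
\]
If both families preserve $M$, then so do the composites $(\gamma(t)g,x^n,t^nx^n)$, and $M$ is stable by Lemma~\ref{lem-factor}(i). The converse is trivial. By~\eqref{eq-act1}, the first family preserves $M$ exactly when $M$ is graded. In that case, the second family preserves $M$ exactly when $k[x]\otimes_{k[h]}M=\Rees V$ is an $\oh(\Gs)$-subcomodule of $V[x^{\pm1}]$. By~\eqref{eq-act2} and~\eqref{eq-tensor}, this means that
\[
\alpha(\Rees V)\subset\Rees V\otimes_{k[x]}\Rees A=\Rees(V\otimes A),
\]
that is, that $\alpha$ respects the filtrations.
\end{proof}

\subsection{The main result}

We can now prove \cite[Theorem 3.7.2]{MT}.

\begin{defn}\label{def-cats}
We define two categories.
\begin{itemize}
\item $\QCoh^{\gm}_{\tf,(n)}(\BA^1/\Gs)$ consists of the flat graded $k[x]$-modules $N$, equipped with a degree-preserving coaction of $\oh(\Gs)$, for which the action of $\gm\ltimes G^{s(0)}$ on $N/xN$ factors through $\kappa$. Its morphisms are the degree-preserving comodule maps. (Remark~\ref{rmk-stack} checks that this agrees with the definition by stacks.)
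\item $\mc C_{(n)}(X)$ consists of the filtered $A$-comodules $(V,F,\alpha)$ for which the action of $\gm\ltimes G^{s(0)}$ on $\gr V$ factors through $\kappa$. Its morphisms are the filtered comodule maps.
\end{itemize}
\end{defn}

\begin{theorem}[Mason-Brown--Tao]\label{thm-main}
Pullback along $x\mapsto\ell(x^n)$ and the Rees construction give equivalences of categories
\[
\QCoh^G_{\tf}(X)\simeq\QCoh^{\gm}_{\tf,(n)}(\BA^1/\Gs)\simeq\mc C_{(n)}(X).
\]
\end{theorem}

\begin{proof}
The second equivalence is immediate from~\ref{ss:hopf}, so we consider the composite. By Lemmas~\ref{lem-restrict} and~\ref{lem-filt}, the equation
\[
k[x]\otimes_{k[h]}\ell^*\mc F=\Rees V
\]
is a bijection between the lattices $\mc F$ for $V$ and the filtrations which make $V$ a filtered comodule and satisfy~\eqref{star}. A comodule map $V\to V'$ carries $\mc F$ into $\mc F'$ if and only if it carries $\ell^*\mc F$ into $\ell^*\mc F'$. Since $\ell^*\mc F=J\cap\Rees V$ generates $\Rees V$, this happens if and only if the map is filtered. By~\ref{ss:overview}, $\QCoh^G_{\tf}(X)$ is therefore equivalent to the category of filtered comodules satisfying~\eqref{star}.

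It remains to compare~\eqref{star} with the condition in Definition~\ref{def-cats}. Let $V$ be any filtered comodule, and let $\zeta\in\mu_n$. By~\eqref{eq-s}, $x\mapsto(\gamma(\zeta),x)$ is a section of $\Gs$. By~\eqref{eq-generic}, it acts on $\Rees V$ via $vx^{-m}\mapsto(\gamma(\zeta)v)x^{-m}$. Hence $\gamma(\zeta)\in H$ preserves $F$, and the operator which it induces on $\gr V$ is the action of $\gamma(\zeta)\in G^{s(0)}$. So $(\zeta^{-1},\gamma(\zeta))$ acts on $\gr^mV$ by $\zeta^{-m}\gamma(\zeta)$. By Lemma~\ref{lem-factor}(iii), the action on $\gr V$ factors through $\kappa$ exactly when~\eqref{star} holds.
\end{proof}

\begin{rmk}
The proof has two by-products.
\begin{enumerate}[label=(\roman*)]
\item The inverse functor is given by the formula~\eqref{eq-inverse}, with $M=\bigoplus_m(F^mV\cap V_m)x^{-m}$.
\item By~\eqref{eq-pq}, $\mc F$ is always flat, and it is a vector bundle if and only if $M$ is finitely generated. This means that $\dim V<\infty$ and $F^mV=0$ for $m\gg0$.
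\end{enumerate}
\end{rmk}

\begin{rmk}\label{rmk-stack}
In \cite[Corollary 3.4.4]{MT} the middle category is introduced by means of a stack, and it is later rewritten as in Definition~\ref{def-cats}. The proof above does not need the first definition, but we check directly that the two agree. Let
\[
P=\{(v,y)\in(I\smallsetminus\text{zero section})\times\BA^1\mid\pi(v)=y^n\},
\]
with $K=G\times\gm$ acting by $(g,t)\cdot(v,y)=(t^n\,gv,ty)$. The first definition asks for a $K$-equivariant quasicoherent sheaf on $P$, flat over $k[y]$, whose restriction to $y=0$ is pulled back from a $G$-equivariant sheaf on $Z$.

We use faithfully flat descent \cite[VIII, Th\'eor\`eme 1.1]{SGA} in its usual groupoid form (compare \cite[\S2]{AP}). Suppose that $\sigma:S\to P$ is a map of finite type $k$-schemes for which $K\times S\to P$ is faithfully flat. Then $\sigma^*$ identifies $\QCoh^K(P)$ with the category of quasicoherent sheaves on $S$ equipped with an action of the groupoid $\{(r,a,b)\in K\times S\times S\mid r\sigma(a)=\sigma(b)\}$.

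Take $S=\BA^1$ and $\sigma(x)=(s(x^n),x)$. The base change of $p$ along $P\to X$ is
\[
\{(g,h,c,y)\in G\times\BA^1\times\gm\times\BA^1\mid ch=y^n\}\to P,\qquad(g,h,c,y)\mapsto(c\,g^{-1}s(h),y).
\]
Adjoining an $n$-th root $t$ of $c$ and putting $x=y/t$ turns this into $(g,t,x)\mapsto(g^{-1},t)\cdot\sigma(x)$. So $K\times S\to P$ is faithfully flat. The groupoid is defined by~\eqref{eq-Rprime}, so it is $R'=\gm\times\Gs$, with composition as in a semidirect product. An action of it is a grading together with a degree-preserving coaction of $\oh(\Gs)$. The flatness conditions match because $y=tx$. Over $y=0$, the projection to $Z$ induces the homomorphism $(t,g)\mapsto\gamma(t)g$ on stabilizers. This is $\kappa$, so the conditions on the zero fiber match as well.
\end{rmk}

\end{document}
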